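\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\def\Title#1{\begin{center} {\Large #1 } \end{center}}
\newenvironment{Abstract}{\begin{quotation} \begin{center}
\large ABSTRACT \end{center}\bigskip}{\end{quotation}}
\newcommand{\Neff}{\Delta N_{\rm eff}}
\newcommand{\Hub}{{\cal H}}
\newcommand{\TRH}{T_{\rm RH}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vfill
\Title{NNATURALNESS WITHOUT DARK RADIATION}
\vfill
\begin{Abstract}
A version of Nnaturalness is constructed in which dark radiation is parametrically small and the reheaton need not be light. Each copy of the Standard Model has its own reheaton, whose mass is smallest at the electroweak critical point. A shared charge cascades to the lightest reheaton, and its late decay heats a single sector. For $10^4$ equally spaced copies with no tuning of the Higgs spectrum, a 10 TeV reheaton gives $\Neff\lesssim 2\times10^{-3}$, even if all sectors start equally hot. The mechanism needs exact copies, a charge asymmetry and a low reheating temperature.
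\end{Abstract}
\vfill
\end{titlepage}

\section{Introduction}

If nature contains many copies of the Standard Model, why is only one of them hot?

Nnaturalness \cite{Nnat} explains the weak scale with $N$ copies of the Standard Model (SM) whose Higgs mass parameters scan up to a cutoff $\Lambda_H$. One copy has a weak scale of order $\Lambda_H/\sqrt N$, and a light field, the reheaton, decays preferentially into it. The review \cite{Kim} points out the main weakness of the idea. The preference is mild, so the neighboring copies typically give $\Neff$ of order one. The data now give $N_{\rm eff}=2.990\pm0.070$ \cite{GH}, to be compared with the SM value $3.044$.

The difficulty is that neighboring weak scales differ by factors of order one, and so do the branching ratios. In this paper the sector is selected by an ordering of masses. A conserved charge ends up in the lightest particle that carries it, however small the mass difference, provided there is enough time. We arrange for that particle to belong to the sector with the light Higgs boson.

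Several ingredients have appeared before. Extrema of the \emph{vacuum energy} near the Higgs critical point were used in \cite{EHR,GHK,CS,GMY}. Dilution of a mirror sector by late decays was studied in \cite{CCFH,CKT}, one inflaton per copy in \cite{DSV}, and a reheaton with a lepton asymmetry in \cite{Nnat}. What is new here, to our knowledge, is a minimum of a \emph{particle mass} across the copies, the cascade that finds it, and the resulting bound on dark radiation.

\section{Dark radiation problem and Nnaturalness}

The Higgs potential of sector $i$ is $x_i|H_i|^2+\lambda|H_i|^4$. The usual spectrum is
\begin{eqnarray}
x_i=-\frac{\Lambda_H^2}{N}(2i+r),\qquad |i|\le \frac N2,\qquad 0<r<2 . \label{spectrum}
\end{eqnarray}
The value $r=1$ is untuned, and $r\ll1$ is a tuning. We call a sector broken if $x_i<0$ and unbroken if $x_i>0$. In the latter, QCD still breaks the electroweak symmetry at a low scale. Every sector has a massless photon.

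\subsection{Conventional approach I: Light reheaton}

In the simplest models of \cite{Nnat}, one reheaton with mass $\lesssim\Lambda_H/\sqrt N$ decays into broken sectors with widths $\propto1/|x_i|$. Kinematic thresholds help for special reheaton masses. The authors concluded that avoiding a signal at $\Neff\simeq0.03$ requires $r\lesssim0.1$. A later fit including the extra neutrinos found that, depending on the parameters, existing data already require a tuning of 5--10\% \cite{BGLT}.

\subsection{Conventional approach II: Resonant and non-perturbative reheating}

A scalar reheaton can mix resonantly with the nearest Higgs boson \cite{BGHL}. Eq.~(25) of that paper gives $\Neff\simeq15\,\xi^2$ from the neighboring sectors alone, where $|\xi|<1/2$ is the detuning in units of the spacing of Higgs masses. By this formula, $\Neff<0.03$ holds in about 9\% of the range of $\xi$, and $\Neff<2\times10^{-3}$ in about 2\%. The reheaton mass is close to 125 GeV.

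Non-perturbative production by a rolling inflaton suppresses heavy sectors exponentially \cite{Hardy}. This was shown in a toy model without gauge bosons or fermions. The suppression sets in at a scale fixed by the inflaton coupling, which has to lie near the lightest Higgs mass.

All of these models contain a small scale in addition to $\Lambda_H/\sqrt N$. The model below needs no scale matched to the Higgs mass.

\subsection{New approach: The lightest reheaton}

Add a singlet Dirac fermion $X_i$ to each sector:
\begin{eqnarray}
{\cal L}&=&\sum_i \overline X_i\Big(i\gamma^\mu\partial_\mu-M-\frac{|H_i|^2+kx_i}{\Lambda}
-\frac{\mu}{2\cos\theta_W}\sigma^{\mu\nu}B^i_{\mu\nu}\Big)X_i \nonumber\\
&&-\;\epsilon\sum_{i,j}\overline X_iX_j-\sum_i\big(y\,\overline\ell_i\tilde H_iX_i+{\rm h.c.}\big). \label{L}
\end{eqnarray}
Here $B^i$ is the hypercharge field, $M$ and $\Lambda$ are of order $\Lambda_H$, and all the new couplings are real and positive.

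The permutation symmetry $S_N$ is broken by one spurion per sector, $x_i$. The $k$ term is the leading dependence of the singlet mass on this spurion. The first line conserves each $X_i$ number. The mixing $\epsilon$ softly breaks these numbers to their sum, and $y$ breaks the sum. Small $\epsilon$ and $y$ are therefore technically natural.

We assume a net $X$ number, so that the reheatons cannot annihilate away. They are treated as non-relativistic.

\subsubsection{Spectrum}

At tree level, $\langle|H_i|^2\rangle=\chi|x_i|$ in a broken sector, where
\[
\chi=\frac1{2\lambda}=\frac{v^2}{m_h^2}\simeq3.87 ,
\]
and it vanishes in an unbroken sector. The diagonal masses are
\begin{eqnarray}
m_i=M+\frac1\Lambda\times\begin{cases}(\chi-k)\,|x_i|, & x_i<0,\\ k\,x_i, & x_i>0.\end{cases} \label{V}
\end{eqnarray}
For $0<k<\chi$ this is a V with its minimum at $x=0$. The position of the minimum is not tuned, because it is the point where the condensate turns on. An additive renormalization of $x_i$ in the $k$ term only redefines $M$.\footnote{We normalize the operators at the weak scale. Running increases $\chi$ in heavier broken sectors. The one-loop condensate adds $\ln(x/m_h^2)/8\pi^2$ to the slope in unbroken sectors. Both effects steepen the V at large $|x|$.}

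For the spectrum (\ref{spectrum}), the lightest reheaton belongs to the lightest broken sector if $(\chi-k)r<k(2-r)$, that is, if
\begin{eqnarray}
r<2k/\chi . \label{window}
\end{eqnarray}
For $r=1$ we need $1.94<k<3.87$, independently of $N$.

\subsubsection{Cascade}

Relabel the sectors so that $m_0<m_1\le m_2\le\cdots$, and put $\delta_j=m_j-m_0$. Let $E_0<E_1\le\cdots$ be the eigenvalues of the mass matrix $m_i\delta_{ij}+\epsilon$, and put $\omega_\alpha=E_\alpha-E_0$. We assume weak mixing:
\begin{eqnarray}
\delta_1>\epsilon,\qquad S\equiv\sum_{j\ge1}\frac{\epsilon}{\delta_j-\epsilon}\le\frac15 . \label{weak}
\end{eqnarray}
In particular $\delta_1\ge6\epsilon$. Two facts follow for any spectrum.

\begin{itemize}
\item The normalized ground state $u$ lives almost entirely in sector 0:
\begin{eqnarray}
f\equiv\sum_{j\ge1}u_j^2\le\sum_{j\ge1}\frac{\epsilon^2}{(\delta_j-\epsilon)^2}. \label{f}
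\end{eqnarray}
\item No excited state is metastable, even if the excited levels are degenerate. Each decays directly to the ground state and a photon at a rate
\begin{eqnarray}
\Gamma_{\alpha\to0}\ge\gamma\,\omega_\alpha,\qquad \gamma\equiv\frac{\mu^2\epsilon^2}{16\pi}. \label{rate}
\end{eqnarray}
\end{itemize}

To prove them, note that the mixing matrix is positive semidefinite. The variational principle gives $m_0\le E_0\le m_0+\epsilon$ and $E_\alpha\ge m_1$ for $\alpha\ge1$. The ground state obeys $(E_0-m_i)u_i=\epsilon\sum_ju_j$. The sum cannot vanish, since $u$ would then be supported on $i=0$ alone. With $\Delta=E_0-m_0$ we obtain
\[
u_i^2=\frac{C}{(m_i-E_0)^2},\qquad
\frac1C=\sum_i\frac1{(m_i-E_0)^2},\qquad
\frac1\Delta=\frac1\epsilon+\sum_{j\ge1}\frac1{m_j-E_0}.
\]
Thus $C\le\Delta^2\le\epsilon^2$, which gives (\ref{f}). Also
\[
C^{-1/2}\le\sum_i|m_i-E_0|^{-1}\le\frac{1+2S}{\epsilon},
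\]
so $C\ge\epsilon^2/2$.

Now let $t$ be the normalized eigenvector of an excited level. Its transition moment for the photon of sector $i$ is $\mu t_iu_i$. The photons of different sectors are distinct final states, so the standard dipole width \cite{GS} gives
\[
\Gamma_{\alpha\to0}=\frac{\mu^2q^3}{\pi}\sum_it_i^2u_i^2,\qquad
q=\frac{E_\alpha^2-E_0^2}{2E_\alpha}\ge\frac{\omega_\alpha}{2}.
\]
By Jensen's inequality, $\sum_it_i^2u_i^2\ge C/(\sum_it_i^2|m_i-E_0|)^2$. Moreover,
\[
\sum_it_i^2|m_i-E_0|=\omega_\alpha-\epsilon\Big(\sum_it_i\Big)^2+2\Delta t_0^2\le\omega_\alpha .
\]
The last step uses $\epsilon\sum_it_i=(E_\alpha-m_0)t_0$, which implies $\epsilon(\sum_it_i)^2\ge36\epsilon t_0^2$. This proves (\ref{rate}). Other downward transitions only speed up the cascade.

The Yukawa coupling gives the ground state a width $\Gamma\simeq y^2E_0/16\pi$. A fraction at most $f$ of these decays goes to other sectors. The Yukawa width of an excited level is at most $\Gamma E_\alpha/E_0$. We neglect corrections of order $m_h^2/E_0^2$ in both statements.

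\subsubsection{Dark radiation}

Let $n$ be the reheaton density in the absence of Yukawa decays. Normalize the scale factor $a$ by
\[
E_0\,n\,a^3=3\Gamma^2M_{\rm Pl}^2\equiv\rho_{\rm RH}\equiv\frac{\pi^2}{30}g_*\TRH^4 ,
\]
where $M_{\rm Pl}=2.4\times10^{18}$ GeV. We make three assumptions.

\begin{enumerate}
\item At some early time $a=a_0$, the total energy density is at most $4E_0n$. The reheatons and the radiation may be distributed among the sectors in any way.

\item Levels above a non-increasing energy $\omega_*(a)$ decay at least at their vacuum rates and are not refilled from below. We take $\omega_*\ge\max(15T,3p_F)$, where $T$ is the highest temperature present and $p_F=(3\pi^2n)^{1/3}$. This allows for thermal excitation and Pauli blocking, and drops Boltzmann tails of order $e^{-15}$.

\item Each plasma redshifts as radiation. Mass thresholds are included at the end through entropy conservation, which excludes strong supercooling.
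\end{enumerate}

For $\omega\ge\omega_1$, let $a_*(\omega)$ be the scale factor at which $\omega_*$ falls to $\omega$. Define
\begin{eqnarray}
b(\omega)=\max\Big\{a_0,\;a_*(\omega),\;\Big(\frac{20\Gamma}{\gamma\omega}\Big)^{2/3}\Big\},\qquad
I=\int_0^{\omega_{\max}}b(\omega)\,d\omega , \label{b}
\end{eqnarray}
where $b(\omega)=a_1\equiv b(\omega_1)$ for $\omega<\omega_1$. Our main result is that, for $a_1\le0.2$,
\begin{eqnarray}
\boxed{\;\Neff\le25\Big[f+3a_0+0.8\,a_1^{5/2}+1.2\,\frac{I}{E_0}\Big]\;} \label{main}
\end{eqnarray}
up to relative corrections of order $f$ and $a_1^{3/2}$. The four terms come from mixing, the initial state, early decays of excited reheatons, and the photons of the cascade. The derivation has four steps.

\paragraph{Expansion rate.}
We measure all energies in a comoving volume, per initial reheaton. Let $\nu$ be the surviving fraction of reheatons. The total energy cannot increase, and it is at least $E_0\nu$. The Hubble rate therefore satisfies
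\begin{eqnarray}
\Gamma a^{-3/2}\nu^{1/2}\le\Hub\le2\Gamma a^{-3/2}. \label{H}
\end{eqnarray}

\paragraph{Populations.}
For $\omega>0$, let $P(\omega,a)$ be the number of reheatons in levels $\omega_\alpha\ge\omega$, per initial reheaton. For $a>b(\omega)$ these levels have no inflow. By (\ref{rate}), (\ref{b}) and (\ref{H}), they empty at a rate of at least $10\Hub$. Hence $P\le\min\{1,(b/a)^{10}\}$. Using $P\le\nu$ and the lower bound in (\ref{H}),
\begin{eqnarray}
\int P\,da\le\frac{10}{9}\,b,\qquad
\int a\,\Gamma P\,dt\le\int a^{3/2}P^{1/2}da\le\frac45\,b^{5/2}. \label{P}
\end{eqnarray}
The excitation energy is $U=\int P\,d\omega$. The excited fraction is $P_1=P(\omega_1,a)$, and the ground state fraction is $\nu_0=\nu-P_1$.

\paragraph{Energy balance.}
Write the total energy as $E_0\nu+U+e_v+e_d$. Here $e_v$ is the radiation made from the rest mass of ground state reheatons that decay into sector 0:
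\[
\dot e_v=-\Hub e_v+(1-f)\Gamma E_0\nu_0 .
\]
All other radiation and all kinetic energy are put in $e_d$ and counted as dark, which is conservative. Pressure reduces the total energy at a rate of at least $\Hub(e_v+e_d)$. The bound on the Yukawa widths gives $-E_0\dot\nu\le\Gamma(E_0\nu_0+E_0P_1+U)$. Subtracting, we find
\begin{eqnarray}
d\big[a(U+e_d)\big]\le U\,da+a\,\Gamma\,(fE_0\nu_0+E_0P_1+U)\,dt . \label{balance}
\end{eqnarray}
Initially $a(U+e_d)\le3a_0E_0$. By (\ref{P}), the two terms containing $U$ integrate to at most $(\frac{10}9+\frac45a_1^{3/2})I\le1.2I$. With $A=\int a\Gamma\nu_0\,dt$, we have at late times
\begin{eqnarray}
\frac{ae_d}{E_0}\le fA+3a_0+0.8\,a_1^{5/2}+1.2\,\frac I{E_0},\qquad \frac{ae_v}{E_0}=(1-f)A. \label{final}
\end{eqnarray}

\paragraph{Normalization.}
To leading order, $\nu_0=\nu=e^{-\Gamma t}$. Then (\ref{H}) gives $a^{3/2}\ge3(1-e^{-\Gamma t/2})$, and
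\[
A\ge3^{2/3}\int_0^\infty(1-e^{-z/2})^{2/3}e^{-z}dz=\frac{9}{20}\,3^{2/3}>0.93 .
\]
Before neutrino decoupling, our plasma has the energy of $43/7$ neutrino species. Mass thresholds increase $a^4\rho$ in another sector by at most $(106.75/2)^{1/3}<3.77$. Thresholds in our own sector above that temperature only reduce $\Neff$. Since $(43/7)\times3.77/0.93<25$, Eq.~(\ref{main}) follows.

\medskip
To use the bound we need $T$. The rest mass released by all Yukawa decays up to $a$, apart from the term in $U$ already counted, contributes at most $E_0\int a\Gamma\nu\,dt\le0.4E_0a^{5/2}$ to $a(e_v+e_d)$. The radiation in all sectors together thus obeys
\begin{eqnarray}
\frac{\rho_{\rm rad}}{\rho_{\rm RH}}\le\frac{3a_0+1.2I/E_0}{a^4}+\frac{0.4}{a^{3/2}}. \label{T}
\end{eqnarray}

At a fixed spectrum and initial density, the last three terms of (\ref{main}) vanish as $\Gamma\to0$. The first term is then removed by taking $\epsilon$ small. The ratios of neighboring Higgs masses therefore set no floor on $\Neff$. In practice, nucleosynthesis limits how small $\Gamma$ can be.

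\subsubsection{$N=10^4$}

Consider the smaller of the two benchmarks in \cite{Kim}, $N=10^4$, with $r=1$ and hence $\Lambda_H=8.8$ TeV. Take
\begin{eqnarray}
&&M=\Lambda=10~{\rm TeV},\qquad k=3,\qquad \mu=3\times10^{-5}~{\rm GeV}^{-1}\simeq e/\Lambda,\nonumber\\
&&\epsilon=2~{\rm MeV},\qquad \Gamma=10^{-22}~{\rm GeV},\qquad a_0=10^{-6}. \nonumber
\end{eqnarray}
Then $y\simeq7\times10^{-13}$ and $\TRH=15$ MeV.\footnote{This is 8.6 MeV in the convention $\Gamma=3\Hub$, above the limit of 6 MeV found in \cite{Barbieri}.}

From (\ref{V}), the broken sectors lie $1.36j$ GeV above the ground state, and the unbroken ones $(4.68j-3.02)$ GeV above it, with $j\ge1$. This gives
\[
\omega_1\simeq1.36~{\rm GeV},\qquad S\simeq0.02,\qquad f\le5.3\times10^{-6},\qquad\gamma=7.2\times10^{-17}.
\]
We use $\omega_{\max}=50$ TeV, twice the tree level value, to allow for running.

Suppose that $\omega_*\le\max(K/a,\omega_1)$ with $K=20$ MeV. Then $a_1=K/\omega_1=0.0147$, and
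\[
I\le a_0\omega_{\max}+K\Big(1+\ln\frac{\omega_{\max}}{\omega_1}\Big)
+3\,\omega_{\max}^{1/3}\Big(\frac{20\Gamma}{\gamma}\Big)^{2/3}
\simeq(0.05+0.23+0.10)~{\rm GeV}.
\]
This choice of $K$ is self-consistent. For $a\le a_1$, Eq.~(\ref{T}) gives $a^4\rho_{\rm rad}<6\times10^{-5}\rho_{\rm RH}$. Even if all of it sits in one sector with $g_*=10.75$, we have $15T<K/a$. For $a>a_1$ the right side of (\ref{T}) keeps falling. Finally, $3p_F=2.4~{\rm MeV}/a$. Hence
\begin{eqnarray}
\Neff\le25\,(0.5+0.3+2.1+4.6)\times10^{-5}\simeq2\times10^{-3}. \label{number}
\end{eqnarray}

The result is not tied to a special initial state or spectrum.

\begin{itemize}
\item Equally hot sectors:

Let all sectors start at the same temperature, with the same ratio $Y$ of $X$ number to entropy. The radiation energy per reheaton is $3T/4Y$. For $Y=2\times10^{-3}$, which corresponds to a chemical potential of order $T$, entropy conservation gives $T\simeq30$ GeV at $a=10^{-6}$. The radiation and the excitation energy then each contribute about $M$ or less per reheaton. Assumption 1 holds, so (\ref{number}) applies to a completely democratic hot beginning.

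\item Other offsets:

At fixed $\Lambda_H^2/N$, the gap is the smaller of $1.36$ GeV and $0.78(6-3.87r)$ GeV. So (\ref{number}) holds for all $r\le1.1$. If the gap is only $0.55$ GeV, Eq.~(\ref{T}) gives $a_1\le0.06$, and (\ref{main}) still gives $\Neff<0.03$. This covers $r\le1.36$. These ranges are 55\% and 68\% of all offsets. The corresponding fractions of the detuning for resonant reheating were 2\% and 9\%.

\item Random Higgs masses:

Let the $x_i$ form a Poisson process with mean spacing $d=2\Lambda_H^2/N$. By (\ref{V}), the masses of broken and unbroken sectors form independent Poisson processes, with densities $\Lambda/[(\chi-k)d]$ and $\Lambda/(kd)$. The lowest level is therefore broken with probability $k/\chi=0.78$. The gap is independent of this event and is exponentially distributed, with mean $k(\chi-k)d/(\chi\Lambda)=1.05$ GeV. A broken sector wins with a gap above $0.55$ GeV in 46\% of the draws.
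\end{itemize}

All these fractions are for $k=3$.

\section{Derived vs. assumed physics}

Eqs.~(\ref{f}) and (\ref{rate}) are exact consequences of the mass matrix and the tree level width. Eq.~(\ref{main}) follows from them under the three stated assumptions. The model has the following costs.

First, $S_N$ must be broken by only one spurion per sector. Independent variations of $M$ larger than $\omega_1$ would scramble the ordering. The symmetry protects this structure, but the sectors must be true copies, which \cite{Nnat} did not require.

Second, $k$ must lie in an order one interval. Terms of higher order in $x_i/\Lambda^2$ must not bend the V back below its tip.

Third, a large $X$ asymmetry is an initial condition. We have not supplied its origin, nor a model of baryogenesis or dark matter.

Fourth, $\TRH$ must lie well below $\omega_1\sim m_h^2/\Lambda$. The bound gives $\Neff<0.03$ for $\TRH\lesssim\omega_1/40$. It is conservative, because it treats every reheaton as excited until $T<\omega_1/15$. As an estimate only, using $P_1=e^{-\omega_1/T}$ replaces the third term of (\ref{main}) by about $225(\TRH/\omega_1)^{20/3}$. This would allow $\TRH$ up to about $\omega_1/7$. For $\Lambda\sim\Lambda_H$, nucleosynthesis then limits $N$ to roughly $10^6$. The model addresses the little hierarchy and does not reach $N=10^{16}$.

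Stable relics can be estimated for the benchmark. An annihilating species of mass $m$ freezes out with a density of order $\Hub/\sigma v$. It therefore keeps at most a fraction $m/(3\sigma v\,\Gamma M_{\rm Pl}^2)$ of the reheaton energy. This is $4\times10^{-16}$ for the heaviest electrons, so even $N$ such species stay far below the allowed fraction $4\times10^{-8}$.

A sector with a share $\eta_i$ of the radiation has at most about $2\eta_i^{3/4}$ times our neutrino number, and $\sum_i\eta_i\lesssim8\times10^{-5}$. For Majorana masses proportional to $|x_i|$, H\"older's inequality limits the total neutrino mass density to $2(\sum_i\eta_i)^{3/4}(N^5/10)^{1/4}\simeq100$ times ours. For $\sum m_\nu=0.06$ eV this worst case is $\Omega h^2\simeq0.06$, so the universe is not overclosed. For Dirac masses the limit is about a hundred times smaller. We have not repeated the structure formation fit of \cite{BGLT}.

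\section{Conclusions}

Observable dark radiation is not a necessary consequence of untuned Nnaturalness. In earlier models with a decaying reheaton it arises because the sector is selected by branching ratios. When each copy has its own reheaton, the electroweak transition can place the lightest one in the sector with the smallest weak scale, and a shared charge collects there.

For $N=10^4$ and $r=1$ this gives $\Neff\lesssim2\times10^{-3}$. That is nearly three orders of magnitude below the generic prediction discussed in \cite{Kim}, and a factor of ten below the future sensitivity quoted in \cite{BGHL}. The reheaton can sit at the cutoff, and the early universe need not distinguish between the sectors. A null result for $\Neff$ would therefore leave this form of Nnaturalness intact. A better test is the reheating temperature, which in the benchmark must lie within about an order of magnitude of its present lower limit.

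\begin{thebibliography}{99}
\bibitem{Nnat} N.~Arkani-Hamed, T.~Cohen, R.~T.~D'Agnolo, A.~Hook, H.~D.~Kim and D.~Pinner, Phys.\ Rev.\ Lett.\ {\bf 117} (2016) 251801, arXiv:1607.06821.
\bibitem{Kim} H.~D.~Kim, ``BSM Landscape,'' arXiv:1709.00766.
\bibitem{GH} S.~Goldstein and J.~C.~Hill, arXiv:2603.13226.
\bibitem{EHR} C.~Er\"oncel, J.~Hubisz and G.~Rigo, arXiv:1804.00004.
\bibitem{GHK} M.~Geller, Y.~Hochberg and E.~Kuflik, arXiv:1809.07338.
\bibitem{CS} C.~Cheung and P.~Saraswat, arXiv:1811.12390.
\bibitem{GMY} G.~F.~Giudice, M.~McCullough and T.~You, arXiv:2105.08617.
\bibitem{CCFH} Z.~Chacko, N.~Craig, P.~J.~Fox and R.~Harnik, arXiv:1611.07975.
\bibitem{CKT} N.~Craig, S.~Koren and T.~Trott, arXiv:1611.07977.
\bibitem{DSV} G.~Dvali, I.~Sawicki and A.~Vikman, arXiv:0903.0660.
\bibitem{BGLT} S.~Bansal, S.~Ghosh, M.~Low and Y.~Tsai, arXiv:2410.19224.
\bibitem{BGHL} B.~Batell, A.~Ghalsasi, W.~Huang and M.~Low, arXiv:2512.14841.
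\bibitem{Hardy} E.~Hardy, arXiv:1708.06530.
\bibitem{GS} C.~Giunti and A.~Studenikin, Rev.\ Mod.\ Phys.\ {\bf 87} (2015) 531, arXiv:1403.6344.
\bibitem{Barbieri} N.~Barbieri {\it et al.}, arXiv:2501.01369.
\end{thebibliography}

\end{document}
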